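\documentclass[10pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathbb H}
\newcommand{\nop}{\mathbf n}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Global solutions of nonlocal quantum diffusion]{Global solutions of the nonlocal quantum diffusion equation for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

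\begin{document}

\begin{abstract}
We study the non-local Quantum Drift Diffusion (nlQDD) model on the one-dimensional torus, together with its spatial discretization by Matthes and Rott. Convergence of that scheme to a solution was known up to the first time at which the density touches zero, and global solutions were known only near equilibrium.

We remove both restrictions. For every initial probability measure, a subsequence of the discrete solutions converges on the whole time axis to a global weak solution of nlQDD. This solution is strictly positive outside a set of times of Hausdorff dimension at most $3/8$, and it tends to equilibrium exponentially, with constants independent of the datum. For positive data of finite Fisher information, we also prove uniqueness up to the first vacuum time. The main tool is a mesh-independent dissipation estimate for the logarithm of the density. It rests on a Poincar\'e inequality along a spherical polygon associated with the quantum Maxwellian.
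\end{abstract}

\maketitle

\section{Introduction}

\subsection{The nlQDD model}
The non-local Quantum Drift Diffusion model of Degond, M\'ehats and Ringhofer \cite{DMR} describes the diffusion of quantum particles that are locally in thermal equilibrium. It arises as the formal diffusive limit of a quantum Liouville equation with a BGK collision term, whose local equilibria are defined by the entropy principle of \cite{DR}. On the torus $\T=\R/\mathbb Z$ and without electric potentials, it reads
\begin{equation}\label{eq:QDD}
\partial_tn=\partial_x(n\,\partial_xA),\qquad n=\nop[A].
\end{equation}
Here $\hbar>0$ is fixed, and the \emph{quantum exponential} $\nop[A]$ is the diagonal of the integral kernel of the \emph{quantum Maxwellian} $\exp(\hbar^2\Delta+A)$.

For $A\in H^1(\T)$, the function $\nop[A]$ is strictly positive. Thus a single zero of $n(t;\cdot)$ makes the constitutive relation unsolvable at time $t$, on all of $\T$. No maximum principle is available to exclude such zeros, and this has been the obstacle to a global theory for large data.

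By a \emph{global weak solution} with a probability measure $\mu$ as initial datum, we mean a continuous function $n:(0,\infty)\times\T\to[0,\infty)$ and a measurable map $A:(0,\infty)\to H^1(\T)$ such that $n(t)=\nop[A(t)]$ for almost every $t$, that $n\,\partial_xA\in L^1((0,T)\times\T)$ for all $T$, and that
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\T\big(n\,\partial_t\varphi-n\,\partial_xA\,\partial_x\varphi\big)\dd x\dd t+\int_\T\varphi(0;\cdot)\dd\mu=0
\quad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\T).
\end{equation}
Weak solutions on $[0,T)$ are defined accordingly.

\subsection{Spatial discretization and main results}
Let $\delta=1/N$ with $N\ge3$. Denote by $\D^\pm$ the forward and backward difference quotients on the periodic grid of width $\delta$, and let $\Delta_\delta=\D^+\D^-$. The scheme of Matthes and Rott \cite{MR} is
\begin{equation}\label{eq:DQDD}
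\dot n=\D^-(\nu\,\D^+A),\qquad \delta n_j=M_{jj},\quad \delta\nu_j=M_{j,j+1},\quad M=\exp(\hbar^2\Delta_\delta+A).
\end{equation}
It has a unique global positive solution for every positive initial probability density on the grid \cite[Theorem 1.2]{MR}. Only such solutions are considered below. We write $\hat f$ for the piecewise linear interpolant of a grid function $f$.

Our first result gives bounds that depend neither on the mesh nor on the initial datum. It collects Propositions \ref{prp:smoothing} and \ref{prp:decay}.

\begin{theorem}\label{thm:1}
There are $C,c,\delta_0>0$, depending only on $\hbar$, such that every solution of \eqref{eq:DQDD} with $\delta\le\delta_0$ satisfies, for all $t>0$,
\begin{align*}
\|\log n(t)\|_1+\int_t^{t+1}\Big(\|\Delta_\delta\log n\|_2^2+\|\log n\|_\infty^{5/2}\Big)\dd t'&\le C(1+t^{-2/3}),\\
\big\|\D^+\sqrt{n(t)}\big\|_2^2&\le C(1+t^{-5/6}).
\end{align*}
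Moreover, $\|n(t)-1\|_\infty\le Ce^{-ct}$ for $t\ge1$.
\end{theorem}

The main result is the convergence of the scheme for all times. It collects Propositions \ref{prp:nconv}, \ref{prp:Aconv} and \ref{prp:dim}.

\begin{theorem}\label{thm:2}
Let $\mu$ be any probability measure on $\T$. Along a sequence $\delta\searrow0$, let $(n_\delta,A_\delta)$ be solutions of \eqref{eq:DQDD} whose initial data converge weakly to $\mu$. Then there are a subsequence and a global weak solution $(n,A)$ of \eqref{eq:QDD} with datum $\mu$ for which the following holds.
\begin{enumerate}
\item $\hat n_\delta\to n$ uniformly on $[t_0,\infty)\times\T$, for every $t_0>0$.
\item The set of vacuum times $\cS=\{t>0:\min n(t;\cdot)=0\}$ is closed in $(0,\infty)$, and its $3/8$-dimensional Hausdorff measure is zero.
\item $\hat A_\delta\to A$ strongly in $L^2_{\rm loc}\big((0,\infty)\setminus\cS;H^1(\T)\big)$, and $\log n\in L^2_{\rm loc}\big((0,\infty);H^2(\T)\big)$.
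\item $\|n(t)-1\|_\infty\le Ce^{-ct}$ for $t\ge1$. In particular, $\cS\subset(0,T_\hbar]$. The constants $C$, $c$ and $T_\hbar$ depend only on $\hbar$.
\end{enumerate}
\end{theorem}

Suitable discrete data always exist, for instance $n_{\delta,j}(0)=\delta+(1-\delta)\delta^{-1}\mu([j\delta,(j+1)\delta))$. For the data treated in \cite{MR}, more is true; see Section \ref{sct:unique}.

\begin{theorem}\label{thm:3}
Assume that $\mu$ has a strictly positive density $n^{\rm in}\in H^1(\T)$, and that the discrete data are its cell averages. Then $t_0=0$ is admissible in Theorem \ref{thm:2}, and $T_*:=\inf\cS\in(0,\infty]$.

Every weak solution $(\tilde n,\tilde A)$ on an interval $[0,T)$ with the same datum, with $\tilde n\in L^\infty(0,T;H^1)$ and with $\tilde n\,\partial_x\tilde A\in L^2((0,T)\times\T)$, coincides with $(n,A)$ up to time $\min\{T,T_*\}$. Along the entire sequence, $\hat n_\delta\to n$ uniformly on $[0,T_*)\times\T$, and $\hat A_\delta\to A$ strongly in $L^2(0,T;H^1)$ for each $T<T_*$.
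\end{theorem}

We do not prove that $\cS$ is empty. Nor do we prove uniqueness after a vacuum time or for general measure data.

\subsection{Previous results and new ideas}
Pinaud \cite{P} constructed global solutions and proved their exponential equilibration for data of small relative free energy. His result allows external and Poisson potentials, which we do not treat, and it leaves uniqueness open. Matthes and Rott \cite[Theorem 1.3]{MR} considered positive data of finite Fisher information, of any size, and proved convergence of \eqref{eq:DQDD} to a solution on $[0,T_*)$. Their limit curve exists for all times and solves \eqref{eq:QDD} while it is positive. However, their estimates do not prevent it from having a zero at every $t\ge T_*$, in which case no potential $A$ exists from $T_*$ on. Theorem \ref{thm:2} excludes this. To our knowledge it is the first global existence result for \eqref{eq:QDD} without a smallness assumption.

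Much more is known about the local fourth order relative of \eqref{eq:QDD}, the DLSS equation $\partial_tn=-\partial_{xx}(n\,\partial_{xx}\log n)$; see \cite{BLS,JP} and the recent semigroup theory in \cite{MSS}. We borrow from J\"ungel and Pinnau \cite{JP} the idea of controlling $\log n$ in $H^2$ through the dissipation of $-\int\log n\dd x$. The passage from a blow-up rate to the Hausdorff measure of the singular times follows Leray \cite{L} and Scheffer \cite{S}.

What is new is the proof that $-\int\log n\dd x$ is also dissipated by the non-local model, up to terms of lower order. We describe the mechanism informally. Write the kernel of the quantum Maxwellian as $\sqrt{n(x)n(y)}\,U(x)\cdot U(y)$ with unit vectors $U(x)\in\ell^2$, and put $w=\log n$ and $\theta=|U'|^2$. Then
\[
\ddt\int_\T w\dd x=2\hbar^2\int_\T\Big(\frac14(w'')^2-\theta w''+\theta(w')^2\Big)\dd x .
\]
Near a vacuum, $\theta$ can be as large as $w''$, so the middle term is not a perturbation. The estimate closes if $\int\theta(w')^2$ dominates $\int\theta^2$ with a constant larger than one. Where $\theta$ is large, the Schr\"odinger equation forces $U$ to follow a great circle approximately, with speed proportional to $1/n$. Since the kernel is non-negative, $U$ can do so only for a quarter of that circle. The Poincar\'e inequality on an interval of length $\pi/2$ then gives the constant $16/9$. We carry this argument out on the grid.

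\subsection{Plan of the paper}
Section \ref{sct:basics} contains notation and spectral estimates. Section \ref{sct:geometry} proves the geometric inequality, from which Theorem \ref{thm:1} is derived in Section \ref{sct:estimates}. Section \ref{sct:exp} concerns the continuous quantum exponential, and Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sct:limit}.

\section{Notations and basics}\label{sct:basics}

\subsection{Grid functions}
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\hbar$. We write $r_\pm=\max\{\pm r,0\}$. A grid function $f=(f_j)_{j\in\mathbb Z/N\mathbb Z}$ is identified with the step function that equals $f_j$ on $[j\delta,(j+1)\delta)$. Its integral is $\av f=\delta\sum_jf_j$, its $L^p$-norm is $\|f\|_p$, and $\partial_x\hat f=\D^+f$. Summing $|\D^+(f^2)|$ gives
\begin{equation}\label{eq:agmon}
\|f\|_\infty^2\le\|f\|_2^2+2\|f\|_2\|\D^+f\|_2 .
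\end{equation}
The eigenfunctions of $-\Delta_\delta$ are the discrete Fourier modes. The eigenvalues are $4\delta^{-2}\sin^2(\pi k\delta)\ge16k^2$, for $-N/2<k\le N/2$.

Besides global positive solvability of \eqref{eq:DQDD}, we take one fact from \cite[proof of Proposition 4.1]{MR}: the free energy $\HH=\av{nA}$ satisfies
\begin{equation}\label{eq:diss}
\ddt\HH=-\cD,\qquad \cD:=\av{\nu(\D^+A)^2}\ge0 .
\end{equation}

\subsection{Spectral representation}
This subsection applies both on the grid and on $\T$. In the latter case $A\in H^1(\T)$, the operator $\D^+$ is read as $\partial_x$, and $\av\cdot$ is the integral.

Let $\sH_A=-\hbar^2\Delta-A$ have eigenvalues $E_1\le E_2\le\dots$ and real orthonormal eigenfunctions $\phi_k$. Then $n=\nop[A]=\sum_ke^{-E_k}\phi_k^2$. The partition function $Z(A)=\Tr e^{-\sH_A}$ is convex, see e.g.\ \cite{C}, and by Duhamel's formula its derivative in a bounded direction $\varphi$ is $\av{\nop[A]\varphi}$. We call $A$ \emph{normalized} if $Z(A)=\av n=1$. In that case $\sH_A\ge0$. For normalized $A$ and $\tilde A$, convexity gives
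\begin{equation}\label{eq:subgrad}
\langle n\tilde A\rangle\le\av{nA}=\HH .
\end{equation}

Let $A$ be normalized. Put $\Psi=(e^{-E_k/2}\phi_k)_k$, a function with values in $\R^N$ or in $\ell^2$, and $\sE=\operatorname{diag}(E_k)$. Then $\Psi(x)\cdot\Psi(y)$ is the kernel of $e^{-\sH_A}$, and
\begin{equation}\label{eq:schr}
\hbar^2\Delta\Psi+A\Psi=-\sE\Psi .
\end{equation}
On $\T$, the $E_k$ grow quadratically and $\|\phi_k\|_{H^3}$ grows polynomially. Hence $\sE^m\Psi\in H^3(\T;\ell^2)$ for all $m$, which justifies the calculations below. We define
\begin{gather*}
u=|\Psi|=\sqrt n,\qquad U=\Psi/u,\qquad w=\log n,\qquad \sigma=|\sE U|,\\
I=\|\D^+u\|_2^2,\qquad K=\av{|\D^+\Psi|^2},\qquad \Omega=\|w\|_\infty .
\end{gather*}
Estimates of the type \eqref{eq:energy} below are also used in \cite{P,MR}.

\begin{lemma}\label{lem:spectral}
For every normalized $A$,
\begin{gather}
I\le K,\qquad \tfrac{\hbar^2}2K-C\le\HH\le\hbar^2I,\qquad \|n\|_\infty+\|\D^+n\|_2\le C(1+I),\label{eq:energy}\\
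\|A\|_\infty\le C+\|\D^+A\|_2,\label{eq:Abound}\\
\sigma\le C\big(\log(2+I)+w_-\big)\quad\text{pointwise}.\label{eq:sigma}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda_k=e^{-E_k}$ and $\beta_k=1+\|\D^+\phi_k\|_2^2$. Then $\sum\lambda_k=1$ and $\sum\lambda_k\beta_k=1+K$. By Jensen's inequality,
\begin{equation}\label{eq:beta}
\sum_k\beta_k^{-1}\le\Tr(1-\Delta)^{-1}\le2 .
\end{equation}
The first claim in \eqref{eq:energy} is the triangle inequality, and the third follows from \eqref{eq:agmon} for $u$. Testing $\sH_A\ge0$ with $u$ gives $\HH\le\hbar^2I$. Since $\HH=\hbar^2K+\sum\lambda_k\log\lambda_k$, Jensen's inequality and \eqref{eq:beta} give
\[
\HH-\tfrac{\hbar^2}2K\ge-\log\sum_ke^{-\hbar^2(\beta_k-1)/2}\ge-C .
\]

Let $\bar A$ be the normalized constant potential. Its density is $1$, so $-C\le\bar A\le0$ by \eqref{eq:energy}. Two applications of \eqref{eq:subgrad} show that
\begin{equation}\label{eq:Abar}
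\av A\le\bar A\le\av{nA}.
\end{equation}
Hence $\min A\le\bar A\le\max A$, which proves \eqref{eq:Abound}.

Finally, $\phi_k^2\le3\beta_k^{1/2}$ by \eqref{eq:agmon}. H\"older's inequality and \eqref{eq:beta} yield
\[
n\;U\cdot e^{\sE/4}U=\sum_k\lambda_k^{3/4}\phi_k^2\le3\sum_k(\lambda_k\beta_k)^{3/4}\beta_k^{-1/4}\le4(1+K).
\]
For $E,R\ge0$ we have $E^2\le2R^2+Ce^{(E-R)/4}$, and therefore $\sigma^2\le2R^2+Ce^{-R/4}(1+K)/n$. Choose $R=4\log(1+K)+4w_-$ and use $K\le2I+C$ to obtain \eqref{eq:sigma}.
\end{proof}

\section{Geometry of the discrete quantum Maxwellian}\label{sct:geometry}

In this section, $A$ is a normalized potential on the grid.

\subsection{The flux as a difference quotient}
The matrix $M$, with $M_{ij}=\delta\,\Psi_i\cdot\Psi_j$, is positive definite. Its entries are non-negative because the off-diagonal entries of $\hbar^2\Delta_\delta+A$ are. So the $U_j$ are linearly independent, and
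\begin{equation}\label{eq:acute}
U_i\cdot U_j\ge0\qquad\text{for all }i,j .
\end{equation}
We also note that
\begin{equation}\label{eq:nu}
0\le\tfrac12(n_j+n_{j+1})-\nu_j=\tfrac12|\Psi_{j+1}-\Psi_j|^2\le\tfrac\delta2K .
\end{equation}
The differences of $w$ are described by
\begin{gather*}
a_j=w_{j+1}-w_j,\qquad d_j=\tfrac12(a_j+a_{j-1}),\qquad s_j=\tfrac12(a_j-a_{j-1})=\tfrac{\delta^2}2(\Delta_\delta w)_j,\\
q_j=\cosh d_j\,(\cosh s_j-1)+e^{s_j}-1-s_j\ \ge\ \tfrac12s_j^2\cosh d_j .
\end{gather*}
Let $\vartheta_j\in(0,\pi/2]$ be the angle between $U_j$ and $U_{j+1}$, and put
\[
p_j=\sin\vartheta_j,\qquad m_j=\frac{\vartheta_j+\vartheta_{j-1}}2,\qquad
b_j=m_j\Big(\frac{p_j^2+p_{j-1}^2}2\Big)^{3/2},\qquad \tau_j=1-U_{j+1}\cdot U_{j-1}\in[0,1].
\]

\begin{lemma}\label{lem:pressure}
We have $\nu\,\D^+A=\D^+P$, where
\[
P_j=\frac{\hbar^2}{\delta^2}\big(n_j-\Psi_{j+1}\cdot\Psi_{j-1}\big)=\frac{\hbar^2}{\delta^2}\,n_j\big(1-e^{s_j}+\tau_je^{s_j}\big).
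\]
Thus \eqref{eq:DQDD} reads $\dot n=\Delta_\delta P$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:schr} at $j+1$ by $\Psi_j$, multiply \eqref{eq:schr} at $j$ by $\Psi_{j+1}$, and subtract. The terms with $\sE$ cancel, leaving $\nu_j(A_{j+1}-A_j)=P_{j+1}-P_j$. The second formula uses $u_{j+1}u_{j-1}=n_je^{s_j}$.
\end{proof}

This is a rewriting of the double commutator form of the scheme in \cite{MR}. Setting $\tau=0$ gives, up to a constant factor, the discretization of the DLSS equation in \cite{MRSS}.

\subsection{Local relations}
Let $\Pi_j$ be the orthogonal projection onto $U_j^\perp$, and put
\[
X_j=\Pi_jU_{j+1},\qquad Y_j=-\Pi_jU_{j-1},\qquad \eta=\delta^2\hbar^{-2}\|\sigma\|_\infty>0 .
\]
Then $|X_j|=p_j$ and $|Y_j|=p_{j-1}$. Applying $\Pi_j$ to \eqref{eq:schr} eliminates the potential. Since $u_{j\pm1}=u_je^{(s_j\pm d_j)/2}$, we obtain
\begin{equation}\label{eq:proj}
|u_{j+1}X_j-u_{j-1}Y_j|\le\frac{\delta^2}{\hbar^2}u_j\sigma_j,
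\qquad\text{hence}\qquad
\big|e^{d_j/2}X_j-e^{-d_j/2}Y_j\big|\le\eta e^{-s_j/2}.
\end{equation}

\begin{lemma}\label{lem:local}
With $\zeta_j=X_j/p_j-Y_j/p_{j-1}$, we have
\begin{gather}
|\zeta_j|\le\frac{\eta e^{-s_j/2}}{\sqrt{p_jp_{j-1}}},\qquad
|p_j-p_{j-1}|\le\sqrt{\tau_j(\cosh d_j-1)}+\eta e^{-s_j/2},\label{eq:turn}\\
\tau_j\le p_j^2+p_{j-1}^2,\qquad \frac{\tau_j^2}4\Big(1+\frac{\tau_j}{12}\Big)\le b_j,\qquad \frac{p_j^4}{16}\le m_j^4\le4b_j .\label{eq:b}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:proj} and
\[
\big|e^{d_j/2}X_j-e^{-d_j/2}Y_j\big|^2=\big(e^{d_j/2}p_j-e^{-d_j/2}p_{j-1}\big)^2+p_jp_{j-1}|\zeta_j|^2 .
\]
For the second, write the same vector as $\cosh(d_j/2)(X_j-Y_j)+\sinh(d_j/2)(X_j+Y_j)$. Then use $|p_j-p_{j-1}|\le|X_j-Y_j|$ and $|X_j+Y_j|^2\le|U_{j+1}-U_{j-1}|^2=2\tau_j$.

The triangle inequality on the sphere gives $\tau_j\le1-\cos2m_j=2\sin^2m_j$. Since $\cos(\vartheta_j-\vartheta_{j-1})\in[0,1]$,
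\[
p_j^2+p_{j-1}^2=1-\cos(2m_j)\cos(\vartheta_j-\vartheta_{j-1})\ge\min\{1,1-\cos2m_j\}\ge\tau_j .
\]
Also $m_j\ge\arcsin\sqrt{\tau_j/2}\ge\sqrt{\tau_j/2}\,(1+\tau_j/12)$. These two bounds give the lower bound on $b_j$. The last claim follows from $p_j\le\vartheta_j\le\frac\pi2p_j$ and $(\pi/2)^3<4$.
\end{proof}

\subsection{A Poincar\'e inequality on the polygon}
The following is the central estimate of the paper. Its constant is that of Sz.-Nagy's inequality \cite{N}, namely $\frac{4\pi^2}9\int_\R f^4\le(\int_\R|f|)^2\int_\R(f')^2$, for functions of mass $\pi/2$. We give a direct proof.

\begin{proposition}\label{prp:poincare}
For every $\eps\in(0,1)$ there is a $C_\eps$, depending only on $\eps$, such that
\begin{equation}\label{eq:poincare}
\Big(\frac{16}9-\eps\Big)\av b\le\av{\tau(\cosh d-1)}+\eps\av q+C_\eps\eta^2 .
\end{equation}
\end{proposition}

\begin{proof}
We use parameters $\alpha\in(0,1/4)$, $R\ge2$ and $\eta_0>0$, to be chosen in this order in terms of $\eps$. Since $b\le\pi/2$, the claim is trivial for $\eta>\eta_0$. So assume $\eta\le\eta_0$. Define $p_*>0$ by $p_*^2=4R\eta/\sin\alpha$, and take $\eta_0$ so small that $p_*\le\alpha$.

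\emph{Step 1: the polygon has to turn.}
Let $\Gamma:\R\to\mathbb S^{N-1}$ be the periodic curve of unit speed that joins each $U_j$ to $U_{j+1}$ by the shortest arc, which we call edge $j$. Thus $\Gamma(r_j)=U_j$ at vertices $r_j$ with $r_{j+1}-r_j=\vartheta_j$. Between vertices, $\Gamma''+\Gamma=0$, and $\Gamma'$ jumps by $\zeta_j$ at $r_j$. With $\ell=\pi/2+\alpha$, it follows for all $r$ that
\[
\Gamma(r+\ell)=\cos\ell\;\Gamma(r)+\sin\ell\;\Gamma'(r+)+\sum_{r<r_j<r+\ell}\sin(r+\ell-r_j)\,\zeta_j .
\]
Each point of $\Gamma$ is a non-negative combination of the $U_j$, so $\Gamma(r+\ell)\cdot\Gamma(r)\ge0$ by \eqref{eq:acute}. Taking the scalar product with $\Gamma(r)$ gives
\begin{equation}\label{eq:mustturn}
\sum_{r<r_j<r+\ell}|\zeta_j|\ge\sin\alpha .
\end{equation}

\emph{Step 2: marked points.}
Call the vertex $r_j$ a \emph{peak} if $e^{-s_j/2}>R$, and call edge $j$ \emph{short} if $p_j<p_*$. Suppose that an interval $(r,r+\ell)$ contains no peak and no endpoint of a short edge. Then it contains at most $1+\ell/p_*\le3/p_*$ vertices, and $|\zeta_j|\le R\eta/p_*$ at each of them by \eqref{eq:turn}. The sum in \eqref{eq:mustturn} is then at most $3R\eta/p_*^2=\frac34\sin\alpha$, which is impossible.

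Now mark all peaks and the midpoints of all short edges. The midpoint of a short edge lies within distance $\frac\pi4p_*\le\alpha$ of its endpoints. Therefore every gap $G$ between consecutive marks has length $|G|\le\pi/2+3\alpha\le3$.

\emph{Step 3: interpolation.}
Let $\mathcal C_j$ be the interval between the midpoints of the edges $j-1$ and $j$; its length is $m_j$. Define a continuous periodic function $y:\R\to(0,1]$ by requiring $y^{4/3}$ to be affine on each $\mathcal C_j$, with end values $p_{j-1}^2$ and $p_j^2$. By Jensen's inequality and by direct integration,
\begin{equation}\label{eq:y}
\int_{\mathcal C_j}y^2\dd r\ge b_j,\qquad
\int_{\mathcal C_j}(y')^2\dd r=\frac94\,\frac{p_j+p_{j-1}}{2m_j}\,(p_j-p_{j-1})^2\le\frac94(p_j-p_{j-1})^2 .
\end{equation}
For a gap $G$, let $y_G$ be the larger of the two end values of $y$. The function $(y-y_G)_+$ vanishes at both ends of $G$. The Poincar\'e inequality, whose constant is $|G|/\pi\le\frac12+\alpha$, gives
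\[
\int_Gy^2\dd r\le(1+\alpha)\Big(\frac12+\alpha\Big)^2\int_G(y')^2\dd r+\frac2\alpha|G|\,y_G^2 .
\]
Here $y_G^2\le p_*^3$ unless an end of $G$ is a peak. At a peak, $q_j\ge\cosh s_j-1\ge R^2/4$, so one period contains at most $4R^{-2}\sum_jq_j$ peaks. We sum over the gaps of one period, whose total length is $\sum_jm_j$, and use \eqref{eq:y}:
\[
\sum_jb_j\le\frac9{16}(1+\alpha)(1+2\alpha)^2\sum_j(p_j-p_{j-1})^2+\frac2\alpha p_*^3\sum_jm_j+\frac{48}{\alpha R^2}\sum_jq_j .
\]

\emph{Step 4: conclusion.}
By Young's inequality and \eqref{eq:b}, we have $\frac2\alpha p_*^3m_j\le\alpha b_j+C_\alpha p_*^4$. By \eqref{eq:turn} and $e^{-s_j}\le2+2q_j$,
\[
(p_j-p_{j-1})^2\le(1+\alpha)\tau_j(\cosh d_j-1)+\frac4\alpha\eta^2(1+q_j).
\]
Hence, with an absolute constant $C$,
\[
(1-\alpha)\av b\le\frac9{16}(1+\alpha)^2(1+2\alpha)^2\av{\tau(\cosh d-1)}+\frac C\alpha\big(R^{-2}+\eta_0^2\big)\av q+C_{\alpha,R}\,\eta^2 .
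\]
Choosing $\alpha$ small, then $R$ large, and then $\eta_0$ small proves \eqref{eq:poincare}.
\end{proof}

\section{Mesh-independent estimates for the discrete nlQDD}\label{sct:estimates}

Let $n$ be a solution of \eqref{eq:DQDD}, and define
\[
\cQ=\delta^{-4}\av{q+b}\ \ge\ \tfrac18\|\Delta_\delta w\|_2^2 .
\]

\subsection{Entropy dissipation}
Let $h\in C^1(\R)$, $g=h'$ and $g_j=g(w_j)$. Lemma \ref{lem:pressure} and summation by parts give
\begin{equation}\label{eq:master}
\ddt\av{h(w)}=\frac{\hbar^2}{\delta^4}\av{T\,(1-e^s+\tau e^s)},\qquad T_j=g_{j+1}e^{-a_j}+g_{j-1}e^{a_{j-1}}-2g_j .
\end{equation}
Let $f(a)=\sinh a-a$. Substituting $a_j=d_j+s_j$ and $a_{j-1}=d_j-s_j$, one finds
\begin{equation}\label{eq:algebra}
\begin{aligned}
e^{-a_j}+e^{a_{j-1}}&=2e^{-s_j}\cosh d_j,\\
(e^{-a_j}+e^{a_{j-1}}-2)(1-e^{s_j})&=2q_j-f(a_j)+f(a_{j-1}).
\end{aligned}
\end{equation}
By Lemma \ref{lem:elementary} in the appendix and \eqref{eq:b}, there is an absolute constant $\eps_0\in(0,1)$ with
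\begin{equation}\label{eq:young}
\tau_j(e^{s_j}-1)\le(1-\eps_0)q_j+\Big(\frac{16}9-\eps_0\Big)b_j .
\end{equation}

\begin{lemma}\label{lem:log}
We have $\ddt\av w\ge c\,\cQ-C\big(\Omega^2+\log^2(2+I)\big)$.
\end{lemma}

\begin{proof}
Take $g=1$ in \eqref{eq:master}. The terms with $f$ in \eqref{eq:algebra} cancel in the sum. By \eqref{eq:young} and Proposition \ref{prp:poincare} with $\eps=\eps_0/2$,
\[
\ddt\av w=\frac{2\hbar^2}{\delta^4}\av{q+\tau(\cosh d-1)-\tau(e^s-1)}\ge\eps_0\hbar^2\cQ-C\|\sigma\|_\infty^2 .
\]
Now apply \eqref{eq:sigma}.
\end{proof}

The error $\Omega^2$ carries no small factor, so it cannot be absorbed into $\cQ$ directly. A second entropy supplies a higher power of $\Omega$. From now on, let
\[
g(r)=3+\int_{-\infty}^r(1+z^2)^{-3/4}\dd z,\qquad h(r)=\int_0^rg(z)\dd z .
\]
Then $g$ is bounded, $g\ge3$, $0<g'\le1$ and $|g''|\le g'$.

\begin{lemma}\label{lem:aux}
We have $\ddt\av{h(w)}\ge c\,\Omega^{5/2}-C(1+\cQ)$.
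\end{lemma}

\begin{proof}
We first treat the term with $\tau$ in \eqref{eq:master}. The function $\psi(r)=g(r)e^{-r}$ is convex and decreasing, so
\[
T_je^{s_j}\ge2e^{w_j+s_j}\big(\psi(w_j+s_j)-\psi(w_j)\big)=2\big(g(w_j+s_j)-g_je^{s_j}\big).
\]
This is non-negative for $s_j\le0$, and at least $-2g_j(e^{s_j}-1)$ for $s_j>0$. By \eqref{eq:young}, we conclude that $T_j\tau_je^{s_j}\ge-C(q_j+b_j)$.

For the other term, put $\gamma_j=g_{j+1}-g_j$ and $G_j=\gamma_jf(a_j)\ge0$. By \eqref{eq:algebra} and summation by parts,
\[
\av{T(1-e^s)}=\av{2gq+G+\rho},\qquad \rho_j=\big(\gamma_je^{-a_j}-\gamma_{j-1}e^{a_{j-1}}\big)(1-e^{s_j}).
\]
We claim that
\begin{equation}\label{eq:rho}
|\rho_j|\le Cq_j+C\sqrt{(G_j+G_{j-1})\,q_j}.
\end{equation}
There are three cases; in the last two, $|1-e^{s_j}|\le2|s_j|$.
\begin{itemize}
\item If $|s_j|\ge1$, then $|\rho_j|\le C\cosh d_j\,|e^{-s_j}-1|\le Cq_j$ by \eqref{eq:algebra}.
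\item If $|s_j|<1$ and $|d_j|\ge2$, then $|a_i|\ge1$ for $i\in\{j-1,j\}$. So $e^{|a_i|}$ is bounded both by $C|f(a_i)|$ and by $C\cosh d_j$. This gives $|\gamma_i|e^{|a_i|}|s_j|\le C\sqrt{G_iq_j}$.
\item If $|s_j|<1$ and $|d_j|<2$, then $|a_i|\le3$ for $i\in\{j-1,j\}$. Since $|g''|\le g'$, the function $g'$ is comparable to $g'(w_j)$ on $[w_j-3,w_j+3]$. Hence $G_i\ge c\,g'(w_j)a_i^4$, and Taylor's formula gives
\[
\gamma_je^{-a_j}-\gamma_{j-1}e^{a_{j-1}}=g'(w_j)\big(2s_j+O(a_j^2+a_{j-1}^2)\big).
\]
As $g'\le1$, this implies \eqref{eq:rho}.
\end{itemize}
By Young's inequality, $\av{|\rho|}\le\frac12\av G+C\av q$. Altogether,
\[
\ddt\av{h(w)}\ge\frac{\hbar^2}{2\delta^4}\av G-C\cQ .
\]
Let $\Xi(r)=\int_0^r(g')^{1/4}\dd z$, which is odd and increasing. H\"older's inequality gives
\[
6G_j\ge|a_j|^3|\gamma_j|\ge|\Xi(w_{j+1})-\Xi(w_j)|^4 .
\]
Since $\min w\le0\le\max w$, it follows that
\[
6\delta^{-4}\av G\ge\|\D^+\Xi(w)\|_1^4\ge\Xi(\Omega)^4\ge\Omega^4(1+\Omega^2)^{-3/4}\ge c\,\Omega^{5/2}-C.\qedhere
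\]
\end{proof}

The third entropy is Boltzmann's. It controls the Fisher information $I$.

\begin{lemma}\label{lem:boltz}
We have $\ddt\av{nw}\le-c\,I^2+C(1+\cQ)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pressure},
\[
\ddt\av{nw}=\av{P\Delta_\delta w}=\frac{2\hbar^2}{\delta^4}\av{ns(1-e^s+\tau e^s)} .
\]
The factor $s(1-e^s+\tau e^s)$ is at most $\tau s$ for $s>0$, and at most $-(1-e^{s/2})^2$ for $s\le0$. On the other hand,
\[
I=-\av{u\Delta_\delta u}=\frac2{\delta^2}\av{n\big(1-e^{s/2}\cosh(d/2)\big)}\le\frac2{\delta^2}\av{n(1-e^{s/2})_+^2}^{1/2}.
\]
Therefore
\begin{equation}\label{eq:boltz1}
\ddt\av{nw}\le-\frac{\hbar^2}2I^2+\frac{2\hbar^2}{\delta^4}\av{n\tau s_+}.
\end{equation}

Put $W_j=u_ju_{j+1}p_j/\delta$ and $\overline W=\max_jW_j$. By \eqref{eq:proj}, $|W_j-W_{j-1}|\le\delta\hbar^{-2}n_j\sigma_j$. Since $nw_-\le1$, the bound \eqref{eq:sigma} shows that $\overline W-\min W\le C\log(2+I)$. At least half of the indices satisfy $u_ju_{j+1}\le2$, so $\min W^4\le32\delta^{-4}\av{p^4}\le C\cQ$ by \eqref{eq:b}. Thus
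\[
\overline W^4\le C\cQ+C\log^4(2+I).
\]
Again by \eqref{eq:b}, and by \eqref{eq:algebra},
\[
n_j^2\tau_j\le n_j^2(p_j^2+p_{j-1}^2)\le2\delta^2\,\overline W^2e^{-s_j}\cosh d_j .
\]
For $s_j>0$, this yields $n_j\tau_js_j\le2\delta\overline W\sqrt{\tau_jq_j}\le q_j+\tau_j^2+\delta^4\overline W^4$. Insert this into \eqref{eq:boltz1}, use $\tau^2\le4b$, and absorb the logarithm into $I^2$.
\end{proof}

\subsection{Smoothing}

\begin{proposition}\label{prp:smoothing}
For all $t>0$,
\begin{align}
\|w(t)\|_1+\int_t^{t+1}\big(\cQ+\Omega^{5/2}+I^2\big)\dd t'&\le C(1+t^{-2/3}),\label{eq:main1}\\
K(t)+\int_t^\infty\cD\dd t'&\le C(1+t^{-5/6}).\label{eq:main2}
\end{align}
Moreover, the flux $F=\nu\,\D^+A$ satisfies
\begin{equation}\label{eq:flux}
\int_0^t\|F\|_1\dd t'\le Ct^{1/12}\qquad\text{for }t\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal L=-\av w+\eps\av{nw-h(w)}$. We add Lemmas \ref{lem:log}--\ref{lem:boltz}, with $\eps=\eps(\hbar)>0$ so small that the terms $C\eps\cQ$ are absorbed. The errors $\Omega^2$ and $\log^2(2+I)$ are then absorbed by Young's inequality, and we arrive at
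\begin{equation}\label{eq:lyap}
\ddt\mathcal L+c\big(\cQ+\Omega^{5/2}+I^2\big)\le C .
\end{equation}
Since $\av{w_+}\le1$, $\av{nw}\ge0$ and $h(r)\le Cr_+$, we have $\|w\|_1-C\le\mathcal L\le C\Omega$. In particular $\ddt\mathcal L\le C-c\,\mathcal L_+^{5/2}$. Comparison with the supersolution $C'(1+t^{-2/3})$, for large $C'$, gives $\mathcal L(t)\le C'(1+t^{-2/3})$ whatever the value of $\mathcal L(0)$. Integrating \eqref{eq:lyap} proves \eqref{eq:main1}.

For $t\le1$, \eqref{eq:main1} provides a time in $[t/2,t]$ at which $I\le Ct^{-5/6}$. By \eqref{eq:energy} and the monotonicity of $\HH$, we get $\HH(t)\le C(1+t^{-5/6})$ for all $t>0$. Now \eqref{eq:main2} follows from \eqref{eq:energy} and \eqref{eq:diss}.

Finally, $\av\nu\le1$ by \eqref{eq:nu}, so $\|F\|_1\le\cD^{1/2}$. Hence $\int_{t/2}^t\|F\|_1\dd t'\le Ct^{1/2}t^{-5/12}$ for $t\le1$. Summing over dyadic intervals gives \eqref{eq:flux}.
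\end{proof}

\subsection{Equilibration}
As in \cite{P}, we use an entropy--dissipation inequality that requires a lower bound on the density. Here that bound is available for half of the time.

\begin{proposition}\label{prp:decay}
There is a $\delta_0=\delta_0(\hbar)>0$ such that $\|n(t)-1\|_\infty\le Ce^{-ct}$ for $t\ge1$ and $\delta\le\delta_0$.
\end{proposition}

\begin{proof}
Let $\bar M$ be the Maxwellian of $\bar A$, and let $\mathcal E=\HH-\bar A=\Tr M(\log M-\log\bar M)$. The quantum Pinsker inequality \cite{OP} states that $\mathcal E\ge\frac12(\Tr|M-\bar M|)^2$. Thus $\mathcal E\ge\frac12\|n-1\|_1^2$. With \eqref{eq:Abar},
\[
\mathcal E\le\av{(n-1)A}\le\|n-1\|_1\|\D^+A\|_2,\qquad\text{and so}\qquad \cD\ge\tfrac12(\min\nu)\,\mathcal E .
\]
For $t\ge1$, both $K$ and $\mathcal E$ are bounded by $C$. By \eqref{eq:main1}, we have $\Omega\le C$ on a subset of $[t,t+1]$ of measure at least $1/2$. On that subset, \eqref{eq:nu} gives $\min\nu\ge c$ if $\delta_0$ is small. Hence $\mathcal E(t+1)\le e^{-c}\mathcal E(t)$ by \eqref{eq:diss}, and $\|n-1\|_1$ decays exponentially. Since $\|n\|_\infty+\|\D^+n\|_2\le C$, so does $\|n-1\|_2$, and by \eqref{eq:agmon} so does $\|n-1\|_\infty$.
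\end{proof}

This completes the proof of Theorem \ref{thm:1}.

\section{The continuous quantum exponential}\label{sct:exp}

In this section, $\nop$ and $Z$ refer to $\T$, their discrete versions carry an index $\delta$, and primes denote $x$-derivatives.

\subsection{Approximation by the discrete quantum exponential}
A quantitative form of the next lemma is in \cite[Section 5]{MR}. The weak form that we need has a short proof.

\begin{lemma}\label{lem:static}
If grid functions $A_\delta$ converge uniformly to $A\in C(\T)$, then $\nop_\delta[A_\delta]\to\nop[A]$ weakly as measures.
\end{lemma}

\begin{proof}
Let $Q_\delta$ be the orthogonal projection of $L^2(\T)$ onto the step functions, and let $\lambda>\sup_\delta\|A_\delta\|_\infty$. Each discrete Fourier mode and its eigenvalue converge, and the eigenvalues are at least $16k^2$. Hence $(\lambda-\hbar^2\Delta_\delta)^{-1}Q_\delta\to(\lambda-\hbar^2\Delta)^{-1}$ in operator norm. By the Neumann series, also $(\lambda+\sH_{A_\delta})^{-1}Q_\delta\to(\lambda+\sH_A)^{-1}$ in norm. So the eigenvalues $E_k$ converge. They are bounded below by $ck^2-C-\lambda$, and thus $Z_\delta(A_\delta)\to Z(A)$.

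The same holds for $A_\delta+\eps Q_\delta\varphi$, with $\varphi\in C(\T)$ and $\eps\in\R$. In the convexity inequality
\[
\eps\av{\nop_\delta[A_\delta]\varphi}\le Z_\delta(A_\delta+\eps Q_\delta\varphi)-Z_\delta(A_\delta),
\]
let first $\delta\to0$, and then $\eps\to0$ from either side.
\end{proof}

\subsection{Stability of the inverse problem}
Let $A\in H^1(\T)$ be normalized, and put $\kappa=|\Psi'|^2$. From \eqref{eq:schr} and $n''=2\kappa+2\Psi\cdot\Psi''$ we obtain
\begin{equation}\label{eq:contid}
nA=\hbar^2\kappa-\frac{\hbar^2}2n''-\Psi\cdot\sE\Psi,\qquad
nA'=P',\quad\text{where}\quad P=2\hbar^2\kappa-\frac{\hbar^2}2n'' .
\end{equation}
The first identity is the representation formula of M\'ehats and Pinaud \cite{MP}. For the second, insert \eqref{eq:schr} and its derivative into $P'=\hbar^2(\Psi'\cdot\Psi''-\Psi\cdot\Psi''')$.

\begin{lemma}\label{lem:stability}
Let $A,\tilde A\in H^1(\T)$ be normalized, and assume that $\|n\|_{H^1}+\|1/n\|_\infty\le R$ and likewise for $\tilde n$. Then
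\[
\|A-\tilde A\|_{H^{-1}}+\|\kappa-\tilde\kappa\|_1\le C_R\|n-\tilde n\|_{H^1}.
\]
In particular, $\nop$ is injective on normalized potentials in $H^1(\T)$.
\end{lemma}

\begin{proof}
Constants may depend on $R$. By \eqref{eq:energy}, the integrals $\av\kappa=K$ and $\av{\Psi\cdot\sE\Psi}=\hbar^2K-\HH$ are bounded, and both integrands are non-negative. So \eqref{eq:contid} gives $\|A\|_{H^{-1}}\le C$, and hence $|\av{A\varphi^2}|\le C\|\varphi\|_2^{1/2}\|\varphi\|_{H^1}^{3/2}$. Since $\sH_A\ge0$, the quadratic form of $1+\sH_A$ is equivalent to $\|\cdot\|_{H^1}^2$. By duality, that of $(1+\sH_A)^{-1}$ is equivalent to $\|\cdot\|_{H^{-1}}^2$. The same holds for $\tilde A$.

Divide the equation for the ground state $\tilde\phi_1>0$ by $\tilde\phi_1$ and integrate:
\[
\tilde E_1+\hbar^2\|(\log\tilde\phi_1)'\|_2^2=-\langle\tilde A\rangle\le C .
\]
Thus $\tilde E_1\le C$ and $\|1/\tilde\phi_1\|_{H^1}\le C$.

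Let $B=A-\tilde A$ and $B_{kl}=\langle\phi_kB\tilde\phi_l\rangle=(\tilde E_l-E_k)\langle\phi_k\tilde\phi_l\rangle$. Define
\[
L(E,\tilde E)=\int_0^1e^{-rE-(1-r)\tilde E}\dd r\ \ge\ \frac{e^{-\tilde E}}{1+E}\qquad(E,\tilde E\ge0).
\]
We expand $\Tr\big((e^{-\sH_A}-e^{-\sH_{\tilde A}})B\big)$ in the two eigenbases and keep only $l=1$:
\[
\av{(n-\tilde n)B}=\sum_{k,l}L(E_k,\tilde E_l)B_{kl}^2\ge c\sum_k\frac{B_{k1}^2}{1+E_k}\ge c\|B\tilde\phi_1\|_{H^{-1}}^2\ge c\|B\|_{H^{-1}}^2 .
\]
This proves the bound on $B$.

Next let $S=e^{-\sH_A/2}$. In terms of its kernel, $\kappa(x)=\int|\partial_xS(x,y)|^2\dd y$. Therefore $\|\kappa-\tilde\kappa\|_1$ is at most $C$ times the Hilbert--Schmidt norm of $\partial_x(S-\tilde S)$, and
\[
\|\kappa-\tilde\kappa\|_1^2\le C\sum_{k,l}(1+E_k)\,L\big(\tfrac12E_k,\tfrac12\tilde E_l\big)^2B_{kl}^2
\le C\sum_{k,l}\Big(\frac{e^{-\tilde E_l/2}}{1+E_k}+\frac{e^{-E_k/2}}{1+\tilde E_l}\Big)B_{kl}^2 .
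\]
The last step uses $L(E/2,\tilde E/2)\le Ce^{-\min\{E,\tilde E\}/4}/(1+\max\{E,\tilde E\})$. Now
\[
\sum_k\frac{B_{kl}^2}{1+E_k}\le C\|B\tilde\phi_l\|_{H^{-1}}^2\le C(1+\tilde E_l)\|B\|_{H^{-1}}^2,
\]
and $\sum_l(1+\tilde E_l)e^{-\tilde E_l/2}\le C\sum_l(1+\tilde E_l)^{-1}\le C$ by \eqref{eq:beta}. The other half of the sum is symmetric. So $\|\kappa-\tilde\kappa\|_1\le C\|B\|_{H^{-1}}$.
\end{proof}

\subsection{The leading part of the potential}

\begin{lemma}\label{lem:leading}
Let $A\in H^1(\T)$ be normalized, and put $V=1+\|w'\|_\infty$ and $\cX=1+\|w'\|_2^2$. Then
\[
A'=-\frac{\hbar^2}2(w'''+w'w'')+\varrho\qquad\text{with}\qquad\|\varrho\|_2\le CV^2\sqrt{\cX}.
\]
\end{lemma}

\begin{proof}
Let $\theta=|U'|^2$. Equation \eqref{eq:schr} reads $\hbar^2\big(U''+w'U'+(u''/u)U\big)+AU=-\sE U$. Its scalar products with $U$ and with $U'$ are
\begin{equation}\label{eq:theta}
A=\hbar^2\Big(\theta-\frac{u''}u\Big)-U\cdot\sE U,\qquad \hbar^2(\theta'+2w'\theta)=-2U'\cdot\sE U .
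\end{equation}
Since $u''/u=w''/2+(w')^2/4$, we find $\varrho=-2\hbar^2w'\theta-4U'\cdot\sE U$. By \eqref{eq:sigma}, $\sigma\le CV$. So it suffices to show that $\theta\le CV^2$.

Let $G$ be any interval of length $1/V$. On $G$, the density $n$ varies at most by a factor $e$. Let $\chi$ be the first Dirichlet eigenfunction of $G$, extended by zero. Testing $\sH_A\ge0$ with $u\chi$ and using the first identity in \eqref{eq:theta} gives
\[
\hbar^2\int_Gn\theta\chi^2\dd x\le\int_Gn\big(\hbar^2(\chi')^2+\sigma\chi^2\big)\dd x .
\]
Hence $\min_G\theta\le CV^2$. The second identity shows that $|(n\sqrt\theta)'|\le\hbar^{-2}n\sigma$. It follows that $\sqrt\theta\le CV$ on all of $G$.
\end{proof}

\section{The continuous limit}\label{sct:limit}

Let $\mu$ and $(n_\delta,A_\delta)$ be as in Theorem \ref{thm:2}. Discrete quantities now carry an index $\delta$. Constants may also depend on the time intervals under consideration, but never on $\delta$.

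\subsection{Convergence}

\begin{proposition}\label{prp:nconv}
Along a subsequence, $\hat n_\delta\to n$ uniformly on $[t_0,\infty)\times\T$ for each $t_0>0$. The limit satisfies (4) of Theorem \ref{thm:2}. The set $\cS$ is closed in $(0,\infty)$ and has Lebesgue measure zero. The function $w=\log n$ belongs to $L^2_{\rm loc}((0,\infty);H^2)$, and $\|w(t)\|_1\le C(1+t^{-2/3})$ for $t\notin\cS$.
\end{proposition}

\begin{proof}
Fix $t_0>0$. By \eqref{eq:main2}, \eqref{eq:energy} and \eqref{eq:nu}, the $\hat n_\delta(t)$ are bounded in $H^1$ for $t\ge t_0$, and the fluxes $F_\delta$ are bounded in $L^2((t_0,\infty)\times\T)$. Testing \eqref{eq:DQDD} with $n_\delta(t_2)-n_\delta(t_1)$ gives
\[
\|n_\delta(t_2)-n_\delta(t_1)\|_2^2\le C|t_2-t_1|^{1/2}\qquad(t_1,t_2\ge t_0).
\]
By \eqref{eq:agmon}, the $\hat n_\delta$ are equicontinuous. The Arzel\`a--Ascoli theorem provides a subsequence that converges locally uniformly on $(0,\infty)\times\T$. Proposition \ref{prp:decay} makes the convergence uniform up to $t=\infty$ and proves (4).

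For every $t>0$, we have $\Omega_\delta(t)\to\|\log n(t)\|_\infty$, and the limit is infinite precisely for $t\in\cS$. By \eqref{eq:main1} and Fatou's lemma, $\cS$ is a null set. It is closed since $n$ is continuous. For $t\notin\cS$, we have $w_\delta(t)\to w(t)$ uniformly, and so $\|w''(t)\|_2\le\liminf\|\Delta_\delta w_\delta(t)\|_2$. The bounds on $w$ follow from \eqref{eq:main1} and Fatou's lemma.
\end{proof}

\begin{proposition}\label{prp:Aconv}
Along the same subsequence, $\hat A_\delta$ converges strongly in $L^2_{\rm loc}((0,\infty)\setminus\cS;H^1)$ to a limit $A$. The pair $(n,A)$ is a global weak solution with datum $\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: the constitutive relation.}
Let $J\subset(0,\infty)\setminus\cS$ be a compact interval. By \eqref{eq:nu}, $\nu_\delta\to n>0$ uniformly on $J\times\T$. Hence $\hat A_\delta$ is bounded in $L^2(J;H^1)$, by \eqref{eq:main2} and \eqref{eq:Abound}.

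Fix $t\in J$ and $R>0$. Those $\hat A_\delta(t)$ whose $H^1$-norm is at most $R$ form a precompact set in $C(\T)$. By Lemma \ref{lem:static}, each of their limit points for $\delta\to0$ is an $H^1$-potential with density $n(t)$. By Lemma \ref{lem:stability}, there is at most one such potential. With $J_{\delta,R}=\{t\in J:\|\hat A_\delta(t)\|_{H^1}\le R\}$, we conclude that
\[
\mathbf 1_{J_{\delta,R}\cap J_{\delta',R}}(t)\,\|\hat A_\delta(t)-\hat A_{\delta'}(t)\|_\infty\to0\qquad\text{as }\delta,\delta'\to0,\text{ for each }t\in J .
\]
Since $|J\setminus J_{\delta,R}|\le CR^{-2}$, the maps $\hat A_\delta:J\to C(\T)$ form a Cauchy sequence in measure. They therefore converge to some $A$, strongly in $L^1(J;C(\T))$ and weakly in $L^2(J;H^1)$. Lemma \ref{lem:static}, applied along an almost everywhere convergent subsequence, gives $n(t)=\nop[A(t)]$ for almost every $t\in J$. As $\cS$ is a closed null set, this defines $A(t)$ for almost every $t>0$.

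\emph{Step 2: the equation.}
By Step 1, $F_\delta\rightharpoonup n\,\partial_xA$ on each $J\times\T$. The $F_\delta$ are bounded in $L^2((t_0,\infty)\times\T)$, and $\cS$ is a null set. So the weak convergence holds on all of $(t_0,\infty)\times\T$. By \eqref{eq:flux}, it follows that $\int_0^{t}\|n\,\partial_xA\|_1\dd t'\le Ct^{1/12}$ for $t\le1$. For a test function $\varphi$, sampled on the grid,
\[
\int_0^\infty\av{n_\delta\,\partial_t\varphi-F_\delta\,\D^+\varphi}\dd t+\av{n_\delta(0)\varphi(0)}=0 .
\]
By \eqref{eq:flux}, the part of the integral over $(0,t_0)$ is $O(t_0^{1/12})$ uniformly in $\delta$. Letting $\delta\to0$ and then $t_0\to0$ proves \eqref{eq:weak}.

\emph{Step 3: strong convergence.}
Put $\HH(t)=\av{n(t)A(t)}$. By \eqref{eq:subgrad}, for each $r>0$ and almost every $t$,
\[
\av{A(t)\,(n(t+r)-n(t))}\le\HH(t+r)-\HH(t)\le\av{A(t+r)\,(n(t+r)-n(t))}.
\]
We have $\partial_tn\in L^2(J;H^{-1})$ and $A\in L^2(J;H^1)$. Dividing by $r$ and letting $r\to0$ thus gives $\ddt\HH=-\av{n(\partial_xA)^2}$ in distributions on $J$. Moreover, $\HH_\delta\to\HH$ in $L^1(J)$. For smooth $\chi\ge0$ supported in the interior of $J$, \eqref{eq:diss} now yields
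\[
\int\chi\,\cD_\delta\dd t=\int\dot\chi\,\HH_\delta\dd t\ \longrightarrow\ \int\dot\chi\,\HH\dd t=\int\chi\av{n(\partial_xA)^2}\dd t .
\]
So $\sqrt{\chi\nu_\delta}\,\D^+A_\delta$ converges weakly and with its norms, hence strongly in $L^2$. This proves local strong convergence of $\partial_x\hat A_\delta$. That of $\hat A_\delta$ follows from \eqref{eq:Abound}, Step 1 and Vitali's theorem.
\end{proof}

\subsection{The set of vacuum times}

\begin{proposition}\label{prp:dim}
The $3/8$-dimensional Hausdorff measure of $\cS$ is zero.
\end{proposition}

\begin{proof}
It suffices to consider the compact null set $\cS_0=\cS\cap[t_0,\infty)$, for fixed $t_0>0$. Let $(t_1,t_2)$ be a bounded component of $\R\setminus\cS_0$. We use $V$ and $\cX$ from Lemma \ref{lem:leading}, and put $\mathcal Y=1+\|w''\|_2^2$. By Proposition \ref{prp:nconv}, $\mathcal Y$ is locally integrable on $[t_0,\infty)$, and $\|w\|_1$ is bounded there. Applying \eqref{eq:agmon} to $w'$, and the Gagliardo--Nirenberg inequality $\|w'\|_2\le C\|w\|_1^{2/5}\|w''\|_2^{3/5}$, we get
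\begin{equation}\label{eq:GN}
V^4\le C\cX\mathcal Y,\qquad \cX^{5/3}\le C\mathcal Y .
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:parts}
\|w'w''\|_2^2=-\tfrac13\av{(w')^3w'''}\le V^2\sqrt{\cX}\,\|w'''\|_2 .
\end{equation}

By Lemma \ref{lem:leading} and \eqref{eq:parts}, $\|w'''\|_2^2\le C\|A'\|_2^2+CV^4\cX$ for almost every $t$. Since $\cX$ is locally bounded on $(t_1,t_2)$, it follows that $w\in L^2_{\rm loc}((t_1,t_2);H^3)$. Also $\partial_tw=n^{-1}\partial_tn\in L^2_{\rm loc}((t_1,t_2);H^{-1})$. Hence $\cX$ is locally absolutely continuous, with
\begin{align*}
\frac12\ddt\cX&=\av{A'(w'''-w'w'')}\\
&=-\frac{\hbar^2}2\|w'''\|_2^2+\frac{\hbar^2}2\|w'w''\|_2^2+\av{\varrho\,(w'''-w'w'')}\ \le\ CV^4\cX\ \le\ C\cX^2\mathcal Y .
\end{align*}
As $t_2\in\cS$ and $\Omega^2\le\cX$, we have $\cX(t)\to\infty$ for $t\nearrow t_2$. With $\mathcal B(t)=\int_t^{t_2}\mathcal Y\dd t'$, integration gives $1/\cX\le C\mathcal B$. By \eqref{eq:GN}, $-\dot{\mathcal B}=\mathcal Y\ge c\,\mathcal B^{-5/3}$, and therefore
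\[
(t_2-t_1)^{3/8}\le C\int_{t_1}^{t_2}\mathcal Y\dd t .
\]
The constant depends only on $\hbar$ and $t_0$. So the bounded components $J_1,J_2,\dots$ of $\R\setminus\cS_0$ satisfy $\sum_i|J_i|^{3/8}<\infty$.

Remove $J_1,\dots,J_m$ from the convex hull of $\cS_0$. Finitely many closed intervals remain, and they cover $\cS_0$. Since $\cS_0$ is a null set, the length of each one is the total length of the $J_i$ that it contains. The $3/8$-th powers of these lengths thus add up to at most $\sum_{i>m}|J_i|^{3/8}$, which tends to zero.
\end{proof}

Propositions \ref{prp:nconv}, \ref{prp:Aconv} and \ref{prp:dim} together prove Theorem \ref{thm:2}.

\subsection{Positive initial data}\label{sct:unique}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $u^{\rm in}=\sqrt{n^{\rm in}}$. The value $u_{\delta,j}(0)$ is $\delta^{-1/2}$ times the $L^2$-norm of $u^{\rm in}$ on the $j$-th cell. By the triangle inequality,
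\begin{equation}\label{eq:Iin}
I_\delta(0)\le\delta^{-2}\|u^{\rm in}(\cdot+\delta)-u^{\rm in}\|_2^2\le\|\partial_xu^{\rm in}\|_2^2 .
\end{equation}
By \eqref{eq:energy} and \eqref{eq:diss}, the left-hand side of \eqref{eq:main2} is then bounded up to $t=0$. The compactness argument in Proposition \ref{prp:nconv} thus applies with $t_0=0$. In particular $T_*>0$, $n\in L^\infty(0,\infty;H^1)$ and $n\,\partial_xA\in L^2((0,\infty)\times\T)$.

\emph{Uniqueness.}
The hypotheses on $\tilde n$ imply that it has unit mass and is continuous up to $t=0$, with $\tilde n(0)=n^{\rm in}$. Consider an interval $[0,T']$ on which $n$ and $\tilde n$ are both positive. Let $v=n-\tilde n$, and let $\Phi$ be its primitive of zero mean. By \eqref{eq:contid}, $\partial_t\Phi=\partial_x(P-\tilde P)\in L^2((0,T')\times\T)$. Lemma \ref{lem:stability} and the interpolation inequality $\|v\|_\infty\le C\|\Phi\|_2^{1/4}\|v'\|_2^{3/4}$ give
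\[
\frac12\ddt\|\Phi\|_2^2=-\frac{\hbar^2}2\|v'\|_2^2-2\hbar^2\av{v(\kappa-\tilde\kappa)}
\le-\frac{\hbar^2}2\|v'\|_2^2+C\|\Phi\|_2^{1/4}\|v'\|_2^{7/4}\le C\|\Phi\|_2^2 .
\]
By Gronwall's lemma, $v=0$ on $[0,T']$. By continuity, $\tilde n$ cannot lose positivity before $n$ does. So $\tilde n=n$ up to time $\min\{T,T_*\}$, and $\tilde A=A$ by injectivity of $\nop$. In particular, all subsequential limits of the scheme agree on $[0,T_*)$, and the entire sequence converges there.

\emph{Strong convergence up to $t=0$.}
In view of Proposition \ref{prp:Aconv}, \eqref{eq:Abound} and \eqref{eq:nu}, it remains to show that
\begin{equation}\label{eq:nolayer}
\lim_{t\to0}\ \limsup_{\delta\to0}\int_0^t\cD_\delta\dd t'=0 .
\end{equation}
At time zero, write $A_\delta=-\hbar^2\Delta_\delta u_\delta/u_\delta+B_\delta$. Since $U\cdot\Delta_\delta\Psi\le\Delta_\delta u$, equation \eqref{eq:schr} gives $B_\delta\ge-\sigma_\delta$. Also $\av{n_\delta B_\delta}=\HH_\delta-\hbar^2I_\delta\le0$. Hence $\|B_\delta\|_1\le C$ by \eqref{eq:sigma}. With $z_\delta(t)=(n_\delta(0)-n_\delta(t))/u_\delta(0)$, we obtain from \eqref{eq:diss} and \eqref{eq:subgrad} that
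\[
\int_0^t\cD_\delta\dd t'\le\av{A_\delta(0)\,(n_\delta(0)-n_\delta(t))}\le\hbar^2\av{\D^+u_\delta(0)\,\D^+z_\delta(t)}+C\|z_\delta(t)\|_\infty .
\]
By \eqref{eq:Iin}, the weak convergence $\D^+u_\delta(0)\rightharpoonup\partial_xu^{\rm in}$ is strong in $L^2$. The $\hat z_\delta(t)$ are bounded in $H^1$, and they tend to zero uniformly when first $\delta\to0$ and then $t\to0$. So $\D^+z_\delta(t)$ tends to zero weakly in the same limit, and \eqref{eq:nolayer} follows.
\end{proof}

\appendix
\section{An elementary inequality}

\begin{lemma}\label{lem:elementary}
There is an $\eps_0\in(0,1)$ such that, for all $s\in\R$ and $\tau\in[0,1]$,
\[
\tau(e^s-1)\le(1-\eps_0)\big(\cosh s+e^s-2-s\big)+\Big(\frac{16}9-\eps_0\Big)\frac{\tau^2}4\Big(1+\frac\tau{12}\Big).
\]
\end{lemma}

\begin{proof}
For $0\le\tau<3/2$, let
\[
\Lambda(\tau)=\max_{s\in\R}\big\{\tau(e^s-1)-(\cosh s+e^s-2-s)\big\}.
\]
The only critical point is given by $e^{-s}=\sqrt{4-2\tau}-1$. Thus $\Lambda(0)=0$, and
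\[
\Lambda'(\tau)=\frac1{\sqrt{4-2\tau}-1}-1=\sum_{k\ge1}\big(2-\sqrt{4-2\tau}\big)^k .
\]
So $\Lambda(\tau)=\tau^2/4+\dots$ is a power series with non-negative coefficients that converges for $\tau<3/2$. Since $\Lambda(1)=1-\sqrt2+\log(1+\sqrt2)<0.47$, we have
\[
\frac{\Lambda(\tau)}{\tau^2}\le\frac14+0.22\,\tau<\frac49\Big(1+\frac\tau{12}\Big)\qquad\text{on }[0,1].
\]
The last inequality compares two affine functions, and it holds at both endpoints because $1/4<4/9$ and $0.47<13/27$. The function $\Lambda(\tau)/\tau^2$ is continuous on $[0,3/2)$. Hence, for small $\eps_0>0$,
\[
(1-\eps_0)\,\Lambda\Big(\frac\tau{1-\eps_0}\Big)\le\Big(\frac{16}9-\eps_0\Big)\frac{\tau^2}4\Big(1+\frac\tau{12}\Big)\qquad\text{on }[0,1],
\]
which is the claim.
\end{proof}

\end{document}
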